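\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,hyperref,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Fmin}{F_{\min}}
\newcommand{\Fmax}{F_{\max}}
\newcommand{\tom}{\widetilde{\omega}}
\DeclareMathOperator{\coker}{coker}

\title[Even Betti numbers of Hamiltonian circle manifolds]{Even Betti numbers of ten-dimensional Hamiltonian circle manifolds with arbitrary fixed locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the even Betti numbers of a closed connected symplectic manifold of dimension ten are unimodal whenever it carries a non-trivial Hamiltonian circle action. Nothing is assumed about the fixed locus. This answers, in dimension ten, the general form of a question of Tolman; the case of isolated fixed points is a recent theorem of Cho. The proof uses the equivariantly perfect stratification defined by the moment map, a concavity property of partial sums in the localisation formula, and the cup product on the extremal fixed components.
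\end{abstract}
\maketitle

\section{Introduction}

A basic problem in symplectic geometry is to decide which topological properties of K\"ahler manifolds are forced by symmetry alone. One such property is the unimodality of the even Betti numbers: on a compact K\"ahler manifold, the hard Lefschetz theorem implies that the sequence $b_0,b_2,b_4,\dots$ does not decrease until the middle dimension. This paper establishes the same property for all closed connected symplectic manifolds of dimension ten with a non-trivial Hamiltonian circle action.

Tolman asked whether the even Betti numbers are unimodal for Hamiltonian circle actions with isolated fixed points (see \cite{JHKLM}), and Lindsay studies the question for actions with an arbitrary fixed locus in \cite[\S 5]{Lin24} (see also \cite{Lin25}). Up to dimension six the answer is trivially positive. In dimensions eight and ten, Poincar\'e duality reduces the question to the inequality $b_2\leq b_4$.

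Most of the known results concern isolated fixed points. Under this assumption, Cho and Kim \cite{CK14} settled dimension eight, and Cho treated index-increasing moment maps \cite{Cho14} and, very recently, dimension ten \cite[Theorem C]{Cho26}. For fixed components of positive dimension, Lindsay \cite{Lin24} proved that $b_2\leq b_4$ in dimension eight when neither extremal component is four-dimensional. He also obtained unimodality in dimension twelve when $b_2=1$ and no fixed component has dimension four or eight. Li and Ren \cite[\S 7]{LR26} derived further restrictions from the signature, an invariant which vanishes in dimension ten.

Allowing an arbitrary fixed locus changes the problem. Every closed symplectic manifold $N$ occurs as a fixed component, namely in $N\times S^2$, so that neither the hard Lefschetz theorem nor the Hodge index theorem is available on the fixed locus. The contributions of the components to the localisation formula are then indefinite, and their cohomology may be arbitrarily large.

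Our starting point is the method of \cite{CK14}: if $b_2>b_4$, there is a non-zero equivariant class $\alpha$ of degree two subject to many vanishing conditions, and one applies the localisation formula to multiples of $\alpha^2$. We impose conditions suited to components of any dimension and sum the local terms only up to a level $t$ of the moment map. Kirwan's equivariant perfection theorem \cite{Kir84} provides enough null vectors to show that, if the minimum does not contribute, these partial sums are negative semidefinite forms. They give rise to a concave function of $t$, which is forced to vanish. What is left is a possible defect supported on the minimum, and we remove it by studying products of equivariant classes.

We obtain the following statement.

\begin{theorem}\label{thm:main}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension ten with a non-trivial Hamiltonian circle action. Then $b_2(M)\leq b_4(M)$. Hence the even Betti numbers of $M$ are unimodal:
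\[ b_0(M)\leq b_2(M)\leq b_4(M)=b_6(M)\geq b_8(M)\geq b_{10}(M). \]
\end{theorem}

Equality $b_2=b_4$ occurs for every positive value of $b_2$. We make no claim in higher dimensions. Already in dimension twelve, the analogous statement would imply $b_2\leq b_4$ for all closed symplectic ten-manifolds, with or without symmetry (see Remark \ref{rmk:twelve}).

The sections follow the steps of the proof. Section \ref{sec:background} collects the facts we need about the fixed locus and the localisation formula. In Section \ref{sec:admissible} we recall the stratification by the moment map, introduce \textit{admissible classes} and express $b_4-b_2$ in terms of them (see Proposition \ref{prop:count}). Section \ref{sec:truncated} contains the concavity argument (see Proposition \ref{prop:vanishing}), which shows that an admissible class is determined by its restriction to the minimum. For isolated fixed points the proof ends there and recovers the theorem of \cite{Cho26}. In Section \ref{sec:betti} we go through the possible dimensions of the two extremal components and complete the proof. We close with an interpretation in terms of reduced spaces and with some examples.

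\subsection*{Notation and conventions}
Cohomology is taken with \textit{real} coefficients, and dimensions of manifolds are real dimensions. We write $T=S^1$ and $H^*_T(\mathrm{pt})=\RR[u]$, where $u$ has degree two and the one-dimensional representation of weight $w$ has Euler class $wu$. The equivariant Euler class of a complex $T$-vector bundle $N$ is denoted by $e_T(N)$. Symplectic manifolds carry their symplectic orientation. The integral of an inhomogeneous cohomology class is the integral of its component of top degree.

\section{Background on Hamiltonian circle actions}\label{sec:background}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$, with a non-trivial Hamiltonian $T$-action and moment map $\mu:M\to\RR$. By a \textit{component} we always mean a connected component $F$ of the fixed locus. It is a closed symplectic submanifold; we set $\dim F=2d(F)$ and denote by $\omega_F\in H^2(F)$ the class of $\omega|_F$. The normal bundle of $F$ splits according to the signs of the weights as $N_F=N_F^-\oplus N_F^+$. If $\lambda^-(F)$ and $\lambda^+(F)$ are the complex ranks of the summands, then
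\[ \lambda^-(F)+d(F)+\lambda^+(F)=n, \]
and we call $(\lambda^-(F),d(F),\lambda^+(F))$ the \textit{type} of $F$.

The function $\mu$ is Morse--Bott and its critical manifolds are the components. We choose its sign so that the index of $F$ is $2\lambda^-(F)$. Exactly one component has $\lambda^-=0$, namely the minimum $\Fmin$, and exactly one has $\lambda^+=0$, namely the maximum $\Fmax$. Their levels are denoted by $\mu_{\min}<\mu_{\max}$. All other components lie strictly between these levels and are called \textit{interior}. Reversing the action replaces $\mu$ by $-\mu$ and interchanges $\Fmin$ and $\Fmax$.

The Betti numbers of $M$ are determined by the fixed locus.

\begin{theorem}\cite[\S 5]{Kir84}\label{thm:betti}
For every $k$ we have $b_k(M)=\sum_F b_{k-2\lambda^-(F)}(F)$. Moreover $H^*_T(M)\cong H^*(M)\otimes\RR[u]$ as graded $\RR[u]$-modules.
\end{theorem}

In particular, the vector space
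\[ V:=H^2_T(M) \]
has dimension $1+b_2(M)$.

It is convenient to set $u=1$ on the fixed locus. The restriction of a class $x\in H^{2k}_T(M)$ to a component has the form $x|_F=\sum_{j=0}^k x_ju^{k-j}$, with $x_j\in H^{2j}(F)$. We write
\[ x_F:=\sum_{j=0}^k x_j\in H^{\mathrm{even}}(F), \qquad x(F):=x_0\in\RR, \]
and call $x(F)$ the \textit{value} of $x$ at $F$. Both operations are multiplicative, and $x_F=0$ if and only if $x|_F=0$. The element $x_F$ is invertible exactly when $x(F)\neq0$. If $x\in V$ and $x(F)=0$, then $x_F\in H^2(F)$.

In the same way, $e_T(N_F)$ gives an invertible element $e_F\in H^{\mathrm{even}}(F)$. Its degree zero part $e(F)$ is the product of the weights of $N_F$, so that
\begin{equation}\label{eq:sign}
(-1)^{\lambda^-(F)}e(F)>0.
\end{equation}
We use the Atiyah--Bott--Berline--Vergne localisation formula in the following form.

\begin{theorem}\cite{AB84,BV82}\label{thm:abbv}
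For $x\in H^{2k}_T(M)$, the sum
\[ \sum_F\int_F\frac{x_F}{e_F} \]
vanishes if $k<n$, and equals $\int_M x$ if $k=n$.
\end{theorem}

Finally, $[\omega]$ extends to the equivariant symplectic class $\tom\in V$ (see \cite{AB84}). After rescaling $\mu$ by a positive constant, we have
\begin{equation}\label{eq:omega}
\tom_F=\omega_F-\mu(F).
\end{equation}
The sign in (\ref{eq:omega}) matters below. It can be checked on the rotation of $S^2$, where the weights are $1$ at the minimum and $-1$ at the maximum, and Theorem \ref{thm:abbv} gives the area $\mu_{\max}-\mu_{\min}$.

\section{Equivariant stratification and admissible classes}\label{sec:admissible}

This section turns the comparison of $b_2$ and $b_4$ into a problem of linear algebra on $V$. We first record how the stratification by the moment map controls equivariant classes. We then single out a subspace of $V$ whose dimension bounds the possible failure of $b_2\leq b_4$. The dimension of $M$ is arbitrary here.

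\subsection{The Morse--Bott stratification}
The gradient flow of $\mu$ stratifies $M$, with one stratum for each component. Since $e_T(N_F^-)$ is not a zero divisor, the stratification is equivariantly perfect.

\begin{theorem}[\cite{Kir84}, see also {\cite[\S 3]{TW03}}]\label{thm:perfect}
Let $c$ be a critical value of $\mu$, and put $M^{\pm}:=\mu^{-1}(-\infty,c\pm\varepsilon)$ for small $\varepsilon>0$. There is an exact sequence
\[ 0\longrightarrow\bigoplus_{\mu(F)=c}H_T^{k-2\lambda^-(F)}(F)\longrightarrow H^k_T(M^+)\longrightarrow H^k_T(M^-)\longrightarrow0. \]
The image of $y\in H_T^{k-2\lambda^-(F)}(F)$ restricts to $y\cdot e_T(N_F^-)$ on $F$, and to zero on the other components of level $c$.
\end{theorem}

We need three standard consequences.

\begin{lemma}\label{lem:flow}
\begin{enumerate}[(i)]
\item If $x\in H^k_T(M)$ is non-zero, there are a component $F$ and a class $y\in H_T^{k-2\lambda^-(F)}(F)$ with $x|_F=y\cdot e_T(N_F^-)\neq0$.
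\item Let $x\in V$. If $x_{\Fmin}=0$ and $x(F)=0$ whenever $\lambda^-(F)=1$, then $x=0$. The same holds with $\Fmax$ and $\lambda^+$ in place of $\Fmin$ and $\lambda^-$.
\item For every component $F$ with $\lambda^+(F)=1$ there is a class $\tau^F\in V$ such that $\tau^F(F)\neq0$, and $\tau^F$ restricts to zero on every component $G\neq F$ with $\mu(G)\geq\mu(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Theorem \ref{thm:perfect} to the smallest critical value for which $x|_{M^+}\neq0$.

For (ii), suppose that $x\neq0$ and take $F$ as in (i). Then $F\neq\Fmin$, so for degree reasons $\lambda^-(F)=1$ and $y$ is a non-zero constant. Thus $x(F)\neq0$, a contradiction. The second assertion follows by reversing the action.

For (iii), apply Theorem \ref{thm:perfect} to the reversed action. The image of $1\in H^0_T(F)$ is a class on $\mu^{-1}(\mu(F)-\varepsilon,\infty)$ with the required properties. It extends to $M$, because all the restriction maps in the theorem are surjective.
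\end{proof}

\subsection{Admissible classes}
By Theorem \ref{thm:betti}, only the components with $\lambda^-\leq2$ contribute to $b_4(M)$. Apart from the minimum, we let each of them impose as many linear conditions on $V$ as it contributes.

\begin{definition}\label{def:admissible}
A class $\alpha\in V$ is \textit{admissible} if:
\begin{enumerate}
\item[(A0)] $\alpha(\Fmin)=0$;
\item[(A1)] $\alpha_F\in\RR\,\omega_F$ for every component with $\lambda^-(F)=1$ and $d(F)>0$;
\item[(A2)] $\alpha(F)=0$ for every component with $\lambda^-(F)=2$.
\end{enumerate}
We denote by $U\subset V$ the subspace of admissible classes.
\end{definition}

Condition (A1) implies that $\alpha(F)=0$. Note also that (A1) or (A2) is imposed on $\Fmax$ if it has the relevant type. By definition, $U$ is the kernel of the restriction map
\[ \Phi:V\longrightarrow W:=\RR\ \oplus\bigoplus_{\lambda^-(F)=1,\ d(F)>0}\frac{H^0(F)\oplus H^2(F)}{\RR\,\omega_F}\ \oplus\bigoplus_{\lambda^-(F)=2}\RR, \]
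whose three parts correspond to (A0), (A1) and (A2).

\begin{prop}\label{prop:count}
We have
\[ b_4(M)-b_2(M)=b_4(\Fmin)-\dim U+\dim\coker\Phi. \]
\end{prop}

\begin{proof}
The class $\omega_F$ is non-zero if $d(F)>0$, while $b_2(F)=0$ if $d(F)=0$. Hence Theorem \ref{thm:betti} gives
\[ \dim W=1+\sum_{\lambda^-(F)=1}b_2(F)+\sum_{\lambda^-(F)=2}b_0(F)=1+b_4(M)-b_4(\Fmin). \]
Now use $\dim V=1+b_2(M)$ and $\dim V-\dim U=\dim W-\dim\coker\Phi$.
\end{proof}

\section{Truncated localisation}\label{sec:truncated}

From now on $\dim M=10$. Given an admissible class $\alpha$, we attach to each component the symmetric bilinear form
\[ q_F(\gamma,\gamma'):=\int_F\frac{\alpha_F^2\,\gamma_F\,\gamma'_F}{e_F},\qquad\gamma,\gamma'\in V. \]
The goal of this section is the following vanishing statement.

\begin{prop}\label{prop:vanishing}
Let $\alpha$ be an admissible class with $q_{\Fmin}=0$. Then:
\begin{enumerate}[(i)]
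\item $\alpha(F)=0$ for every component $F$;
\item $\alpha_F=0$ for every component with $\lambda^-(F)=1$ and $d(F)\geq2$.
\end{enumerate}
\end{prop}

\begin{cor}\label{cor:injective}
The map $U\to H^2(\Fmin)$, $\alpha\mapsto\alpha_{\Fmin}$, is injective.
\end{cor}

\begin{proof}
The map takes values in $H^2(\Fmin)$ by (A0). If $\alpha_{\Fmin}=0$, then $q_{\Fmin}=0$, so all the values of $\alpha$ vanish. Hence $\alpha=0$ by Lemma \ref{lem:flow}(ii).
\end{proof}

We first set up the partial sums of the forms $q_F$, then determine the signs of the local terms, and finally combine the two.

\subsection{General setting}
For the rest of the section we fix an admissible class $\alpha$ with $q_{\Fmin}=0$. A product $\alpha^2\gamma\gamma'$ has degree eight, so Theorem \ref{thm:abbv} gives
\begin{equation}\label{eq:total}
\sum_Fq_F=0.
\end{equation}
For a regular value $t\in(\mu_{\min},\mu_{\max})$ we define the \textit{truncated form}
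\[ Q_t:=\sum_{\mu(F)<t}q_F, \]
to which only interior components contribute. We shall evaluate it on the class $\tom+tu$. By (\ref{eq:omega}),
\begin{equation}\label{eq:expand}
q_F(\tom+tu,\tom+tu)=A_F\,(t-\mu(F))^2+2B_F\,(t-\mu(F))+C_F,
\end{equation}
where
\[ A_F:=\int_F\frac{\alpha_F^2}{e_F}=q_F(u,u),\qquad B_F:=\int_F\frac{\alpha_F^2\,\omega_F}{e_F},\qquad C_F:=\int_F\frac{\alpha_F^2\,\omega_F^2}{e_F}. \]
When a component $F$ is understood, we abbreviate $a=\alpha(F)$ and $v=\int_F\omega_F^{d(F)}>0$. If (A1) applies to $F$, we write $\alpha_F=s\,\omega_F$ with $s\in\RR$.

\subsection{Local terms}
\subsubsection{Interior components}
There are ten types of interior components, and Table \ref{tab:1} lists their contributions. The entries follow from Definition \ref{def:admissible} by comparing degrees with $\dim F$. For instance, $\alpha_F^2=0$ for the types $(1,1,3)$, $(2,0,3)$ and $(2,1,2)$, while $\alpha_F^2$ has top degree for the types $(1,2,2)$ and $(2,2,1)$. The second column comes from (\ref{eq:sign}).

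\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c}
$(\lambda^-,d,\lambda^+)$ & sign of $e(F)$ & $q_F(\gamma,\gamma)$ & $B_F$\\ \hline
$(1,0,4)$ & $-$ & $a^2\gamma(F)^2/e(F)$ & $0$\\
$(1,1,3)$ & $-$ & $0$ & $0$\\
$(1,2,2)$ & $-$ & $s^2v\,\gamma(F)^2/e(F)$ & $0$\\
$(2,0,3)$ & $+$ & $0$ & $0$\\
$(2,1,2)$ & $+$ & $0$ & $0$\\
$(3,0,2)$ & $-$ & $a^2\gamma(F)^2/e(F)$ & $0$\\ \hline
$(1,3,1)$ & $-$ & $s^2\int_F\omega_F^2\gamma_F^2/e_F$ & $s^2v/e(F)$\\
$(2,2,1)$ & $+$ & $\big(\int_F\alpha_F^2\big)\gamma(F)^2/e(F)$ & $0$\\
$(3,1,1)$ & $-$ & $\int_F\alpha_F^2\gamma_F^2/e_F$ & $a^2v/e(F)$\\
$(4,0,1)$ & $+$ & $a^2\gamma(F)^2/e(F)$ & $0$
\end{tabular}
\medskip
\caption{Contributions of the interior components.}\label{tab:1}
\end{table}

\begin{lemma}\label{lem:interior}
Let $F$ be an interior component.
\begin{enumerate}[(i)]
\item If $\lambda^+(F)\geq2$, the form $q_F$ is negative semidefinite.
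\item If $\gamma\in V$ and $\gamma(F)=0$, then $q_F(\gamma,\gamma)=0$.
\item $B_F\leq0$ and $C_F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) and the sign of $B_F$ are read off from Table \ref{tab:1}. For the rest it suffices to see that $\alpha_F^2\eta^2=0$ for every $\eta\in H^2(F)$. If $d(F)\leq1$, then $\eta^2=0$. Otherwise $\lambda^-(F)\in\{1,2\}$, so $\alpha_F\in H^2(F)$ by admissibility, and $\alpha_F^2\eta^2\in H^8(F)=0$.
\end{proof}

\subsubsection{The maximum}
At the maximum we only need the sign of the constant term in (\ref{eq:expand}) and the case of equality.

\begin{lemma}\label{lem:max}
Let $F=\Fmax$. Then $C_F\leq0$. If $A_F=B_F=C_F=0$, then $\alpha(F)=0$, and moreover $\alpha_F=0$ in case $d(F)=4$.
\end{lemma}

\begin{proof}
Here $\lambda^-(F)=5-d(F)$, and there are five cases.
\begin{itemize}
\item If $d(F)=0$, then $C_F=0$ and $A_F=a^2/e(F)$.
\item If $d(F)=1$, then $C_F=0$ and $B_F=a^2v/e(F)$.
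\item If $d(F)=2$, then $C_F=a^2v/e(F)$, with $e(F)<0$.
\item If $d(F)=3$, then $a=0$ by (A2), and $C_F=0$ for degree reasons.
\item If $d(F)=4$, then (A1) gives $C_F=s^2v/e(F)$, with $e(F)<0$.
\end{itemize}
Both assertions follow in each case.
\end{proof}

\subsection{Concavity}
The last four forms in Table \ref{tab:1} may take positive values. This positivity disappears in the truncated sums.

\begin{lemma}\label{lem:negative}
For every regular value $t\in(\mu_{\min},\mu_{\max})$, the form $Q_t$ is negative semidefinite.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of interior components with $\lambda^+(F)=1$ and $\mu(F)<t$. For $F\in\mathcal S$, the class $\tau^F$ of Lemma \ref{lem:flow}(iii) restricts to zero on all components above the level $t$. Therefore, by (\ref{eq:total}),
\[ Q_t(\tau^F,\gamma)=\sum_Gq_G(\tau^F,\gamma)=0\qquad\text{for all }\gamma\in V, \]
so that $\tau^F$ lies in the radical of $Q_t$.

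If we order $\mathcal S$ by the level of $\mu$, the matrix $(\tau^F(G))_{F,G\in\mathcal S}$ is triangular with non-zero diagonal. Given $\gamma\in V$, we can thus subtract a linear combination of the classes $\tau^F$ and obtain a class $\gamma'$ with $\gamma'(G)=0$ for all $G\in\mathcal S$. Then $Q_t(\gamma,\gamma)=Q_t(\gamma',\gamma')$. In the latter sum, the components in $\mathcal S$ contribute zero by Lemma \ref{lem:interior}(ii), and the other interior components contribute non-positive terms by Lemma \ref{lem:interior}(i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanishing}]
Consider the continuous, piecewise quadratic function on $[\mu_{\min},\mu_{\max}]$ given by
\[ g(t):=\sum_{\substack{F\text{ interior}\\ \mu(F)<t}}\Big(A_F\,(t-\mu(F))^2+2B_F\,(t-\mu(F))\Big). \]
At a regular value we have $g''(t)=2Q_t(u,u)\leq0$, by Lemma \ref{lem:negative}. At an interior critical value $c$, the derivative $g'$ jumps by $2\sum_{\mu(F)=c}B_F\leq0$. Hence $g$ is concave. It vanishes near $\mu_{\min}$, so it is non-increasing.

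Since $C_F=0$ for interior components, formula (\ref{eq:expand}) shows that $g(t)=Q_t(\tom+tu,\tom+tu)$ at regular values. For $t$ close to $\mu_{\max}$ we have $Q_t=-q_{\Fmax}$ by (\ref{eq:total}), and so
\begin{equation}\label{eq:top}
g(t)=-A_{\Fmax}(t-\mu_{\max})^2-2B_{\Fmax}(t-\mu_{\max})-C_{\Fmax}.
\end{equation}
By Lemma \ref{lem:max}, this gives $g(\mu_{\max})\geq0$. Therefore $g$ vanishes identically.

It follows from (\ref{eq:top}) that $A_{\Fmax}=B_{\Fmax}=C_{\Fmax}=0$, and Lemma \ref{lem:max} proves the proposition for $\Fmax$. For $\Fmin$ the only assertion is (A0). It remains to treat the interior components.

The jumps of $g'$ vanish and each $B_F$ is non-positive, so $B_F=0$ for every interior $F$. By Table \ref{tab:1}, this means that $s=0$ for the type $(1,3,1)$ and $a=0$ for the type $(3,1,1)$. In both cases $\alpha_F^2=0$ and $q_F=0$. Comparing with the other rows, we now have
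\[ q_F(\gamma,\gamma')=A_F\,\gamma(F)\,\gamma'(F) \]
for every interior component.

Next, $g''=0$ gives $Q_t(u,u)=0$ for all regular $t$. As $Q_t$ is semidefinite, $u$ lies in its radical. Subtracting the identities $Q_t(u,\gamma)=0$ on the two sides of an interior critical value $c$, we find
\[ \sum_{\mu(F)=c}A_F\,\gamma(F)=0\qquad\text{for all }\gamma\in V. \]
The choice $\gamma=\tau^F$ shows that $A_F=0$ for each component of level $c$ with $\lambda^+(F)=1$. The remaining $A_F$ are non-positive by Lemma \ref{lem:interior}(i), so the choice $\gamma=u$ shows that they vanish as well. By Table \ref{tab:1}, we obtain $a=0$ for the types $(1,0,4)$, $(3,0,2)$ and $(4,0,1)$, and $s=0$ for the type $(1,2,2)$. For the four types not yet mentioned, $a=0$ holds by admissibility.
\end{proof}

\section{Betti numbers of $M$}\label{sec:betti}

In this section we prove Theorem \ref{thm:main}. By Proposition \ref{prop:count}, we have to show that
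\begin{equation}\label{eq:goal}
\dim U\leq b_4(\Fmin)+\dim\coker\Phi.
\end{equation}
Corollary \ref{cor:injective} only gives $\dim U\leq b_2(\Fmin)$, and $b_2(\Fmin)-b_4(\Fmin)$ can be arbitrarily large. In the first part of the section we prove a vanishing criterion for classes of degree four. In the second part we establish (\ref{eq:goal}) according to the dimensions of the extremal components.

\subsection{General setting}
Twice below, a failure of (\ref{eq:goal}) will produce a non-zero product of two classes in $V$ whose restriction to each component has top degree. The next lemma rules out these products.

\begin{lemma}\label{lem:topdegree}
Let $\xi\in H^4_T(M)$ satisfy:
\begin{enumerate}[(i)]
\item $\xi_F\in H^{2d(F)}(F)$ for every component $F$;
\item $\xi_F=0$ for every component $F\neq\Fmin$ with $\lambda^+(F)\geq2$.
\end{enumerate}
Then $\xi_F=0$ for every component $F$.
\end{lemma}

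\begin{proof}
Put $m_F:=e(F)^{-1}\int_F\xi_F$. By (i), we have $m_F=0$ if and only if $\xi_F=0$, and Theorem \ref{thm:abbv} applied to $\xi\gamma\gamma'$ reads
\begin{equation}\label{eq:masses}
\sum_Fm_F\,\gamma(F)\,\gamma'(F)=0\qquad\text{for all }\gamma,\gamma'\in V.
\end{equation}
Suppose that $m_G\neq0$ for some $G\neq\Fmin$, and choose such a $G$ of lowest level. By (ii), either $\lambda^+(G)=1$ or $G=\Fmax$. Take $\gamma=\tau^G$ in the first case and $\gamma=u$ in the second. Take also $\gamma'=\tom+\mu_{\min}u$, whose value $\mu_{\min}-\mu(F)$ vanishes exactly at $F=\Fmin$. Then $G$ gives the only non-zero term of (\ref{eq:masses}), which is absurd. Hence $m_G=0$ for all $G\neq\Fmin$, and the choice $\gamma=\gamma'=u$ gives $m_{\Fmin}=0$.
\end{proof}

\subsection{The extremal components}

\subsubsection{Minimum of dimension zero or six}
Here no further argument is needed.

\begin{prop}\label{prop:zerosix}
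If $\dim\Fmin\in\{0,6\}$, then $\dim U\leq b_4(\Fmin)$.
\end{prop}

\begin{proof}
We have $b_2(\Fmin)=b_4(\Fmin)$, trivially for a point and by Poincar\'e duality in dimension six. Now apply Corollary \ref{cor:injective}.
\end{proof}

\subsubsection{Minimum of dimension four}
In this case we use the intersection form of $\Fmin$, whatever its signature.

\begin{prop}\label{prop:four}
If $\dim\Fmin=4$ and $\dim\Fmax\neq6$, then $\dim U\leq1=b_4(\Fmin)$.
\end{prop}

We pair $U$ with the subspace
\[ \Gamma:=\{\gamma\in V:\ \gamma(F)=0\text{ whenever }\lambda^-(F)\leq1\}. \]

\begin{lemma}\label{lem:products}
\begin{enumerate}[(i)]
\item The map $\Gamma\to H^2(\Fmin)$, $\gamma\mapsto\gamma_{\Fmin}$, is an isomorphism.
\item Let $\xi\in H^4_T(M)$ be a sum of products $\alpha\gamma$, with $\alpha\in U$ and $\gamma\in\Gamma$. If $\xi_{\Fmin}=0$, then $\xi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
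The map in (i) is injective by Lemma \ref{lem:flow}(ii). If $r$ is the number of components with $\lambda^-=1$, then $\dim V=1+r+b_2(\Fmin)$ by Theorem \ref{thm:betti}, and $\Gamma$ is defined by $1+r$ equations. Hence $\dim\Gamma\geq b_2(\Fmin)$, which proves (i).

For (ii), observe first that $\xi(F)=0$ if $\lambda^-(F)=2$, by (A2). Moreover $\xi_F\in H^4(F)$ if $\lambda^-(F)=1$. Indeed, if $F$ is a point then $\gamma_F=0$, and otherwise both $\alpha_F$ and $\gamma_F$ lie in $H^2(F)$.

Suppose that $\xi\neq0$, and write $\xi|_F=y\cdot e_T(N_F^-)\neq0$ as in Lemma \ref{lem:flow}(i). Since $F\neq\Fmin$, we have $\lambda^-(F)\in\{1,2\}$. If $\lambda^-(F)=2$, then $y$ is a non-zero constant and $\xi(F)\neq0$, a contradiction. If $\lambda^-(F)=1$, write $y=y_0u+y_1$ and $e_T(N_F^-)=wu+c_1$, where $y_0\in\RR$, $w<0$ and $y_1,c_1\in H^2(F)$. The coefficients of $u^2$ and $u$ in $\xi|_F$ vanish, so $wy_0=0$ and $wy_1+y_0c_1=0$. Thus $y=0$, again a contradiction.
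\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:four}]
Suppose that $\alpha_1,\alpha_2\in U$ are linearly independent. By Corollary \ref{cor:injective}, so are their restrictions to $\Fmin$. By Poincar\'e duality on $\Fmin$ and Lemma \ref{lem:products}(i), there are $\gamma_1,\gamma_2\in\Gamma$ with $\int_{\Fmin}(\alpha_i\gamma_j)_{\Fmin}=\delta_{ij}$. Lemma \ref{lem:products}(ii) turns these equalities into relations in $H^4_T(M)$:
\begin{equation}\label{eq:relations}
\alpha_1\gamma_2=\alpha_2\gamma_1=0,\qquad\alpha_1\gamma_1=\alpha_2\gamma_2=:\xi.
\end{equation}
We check that $\xi$ satisfies the hypotheses of Lemma \ref{lem:topdegree}.

Let $F$ be a component with $\xi_F\neq0$. Then the four elements $(\alpha_i)_F$ and $(\gamma_j)_F$ are non-zero. By (\ref{eq:relations}) each of them annihilates another one, so none is invertible. Hence they all lie in $H^2(F)$. In particular $\xi_F\in H^4(F)$ and $d(F)\geq2$.

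Furthermore, $(\alpha_1)_F$ and $(\alpha_2)_F$ are linearly independent: multiplying a relation $k_1(\alpha_1)_F+k_2(\alpha_2)_F=0$ by $(\gamma_j)_F$ gives $k_j\xi_F=0$. By (A1), it follows that $\lambda^-(F)\neq1$. So either $F=\Fmin$, or $F$ has type $(2,2,1)$, $(3,2,0)$ or $(2,3,0)$. The last type is excluded, as $\dim\Fmax\neq6$.

Thus every component with $\xi_F\neq0$ is four-dimensional, and it has $\lambda^+\leq1$ unless it is $\Fmin$. Lemma \ref{lem:topdegree} gives $\xi_{\Fmin}=0$, whereas $\int_{\Fmin}\xi_{\Fmin}=1$.
\end{proof}

\subsubsection{Maximum of dimension eight}
Now we apply Proposition \ref{prop:vanishing} to a class which need not vanish on the minimum. No inequality between the Betti numbers of $\Fmin$ is assumed.

\begin{prop}\label{prop:eight}
If $\dim\Fmax=8$ and $\dim\Fmin\in\{2,8\}$, then $\dim U\leq b_4(\Fmin)$.
\end{prop}

\begin{lemma}\label{lem:generic}
If $\dim\Fmin\in\{2,8\}$ and $\dim U>b_4(\Fmin)$, there is a non-zero class $\alpha\in U$ with $q_{\Fmin}=0$.
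\end{lemma}

\begin{proof}
Write $F=\Fmin$. If $F$ is a surface, then $\alpha_F^2=0$ for all $\alpha\in U$, and any non-zero class will do.

If $\dim F=8$, we use a standard argument on linear maps of maximal rank. For $\eta\in H^2(F)$, let $L_\eta:U\to H^4(F)$ be the map $\beta\mapsto\eta\beta_F$. Choose $\eta$ such that the rank $r$ of $L_\eta$ is maximal. By hypothesis, there is a non-zero $\alpha\in\ker L_\eta$.

We claim that $\delta\alpha_F$ lies in the image of $L_\eta$ for every $\delta\in H^2(F)$. Otherwise, choose $\beta_1,\dots,\beta_r\in U$ whose images form a basis of the image of $L_\eta$. For small $\varepsilon\neq0$, the vectors
\[ L_{\eta+\varepsilon\delta}(\beta_1),\ \dots,\ L_{\eta+\varepsilon\delta}(\beta_r),\qquad L_{\eta+\varepsilon\delta}(\varepsilon^{-1}\alpha)=\delta\alpha_F \]
would be linearly independent, against the maximality of $r$.

Given $\delta$, we can therefore write $\delta\alpha_F=\eta\beta_F$ with $\beta\in U$, and obtain
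\[ \delta\,\alpha_F^2=\beta_F\cdot\eta\,\alpha_F=0. \]
So $\alpha_F^2\in H^4(F)$ is annihilated by $H^2(F)$. Since $N_F$ is a line bundle, $e_F$ lies in $H^0(F)\oplus H^2(F)$. Hence $\gamma_F\gamma'_F/e_F$ is a polynomial in classes of degree two, for all $\gamma,\gamma'\in V$. Its product with $\alpha_F^2$ is then a multiple of $\alpha_F^2$, which has no component of degree eight. This shows that $q_F=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eight}]
Suppose that the inequality fails and take $\alpha\neq0$ as in Lemma \ref{lem:generic}. The maximum has type $(1,4,0)$. By Proposition \ref{prop:vanishing}, all the values of $\alpha$ vanish and $\alpha_{\Fmax}=0$. Then $\alpha=0$ by the second assertion of Lemma \ref{lem:flow}(ii), a contradiction.
\end{proof}

\subsubsection{Two extremal surfaces}
In the last case $\dim U$ can really exceed $b_4(\Fmin)=0$, and the cokernel of $\Phi$ makes up the difference.

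\begin{prop}\label{prop:surfaces}
If $\dim\Fmin=\dim\Fmax=2$, then $\dim U\leq\dim\coker\Phi$.
\end{prop}

\begin{proof}
By Corollary \ref{cor:injective}, we have $\dim U\leq1$. So we only need to exclude that $U=\RR\alpha\neq0$ while $\Phi$ is surjective. Assume that this happens. Then $\alpha_{\Fmin}$ is a non-zero element of $H^2(\Fmin)$. Its square is zero, so Proposition \ref{prop:vanishing} applies to $\alpha$; in particular $\alpha_F\in H^2(F)$ for every $F$. By surjectivity, there is a class $\beta\in V$ which satisfies (A1) and (A2), but has $\beta(\Fmin)=1$.

We compute $\xi:=\alpha\beta$ on each component $F$.
\begin{itemize}
\item If $d(F)=0$, then $\alpha_F=0$ and $\xi_F=0$.
\item If $d(F)=1$, then $\xi_F=\beta(F)\alpha_F\in H^2(F)$. When $F\neq\Fmin$ and $\lambda^+(F)\geq2$, we have $\lambda^-(F)\in\{1,2\}$, so that $\beta(F)=0$ and $\xi_F=0$.
\item If $d(F)\geq2$, then $F$ is interior. For the types $(1,2,2)$ and $(1,3,1)$ we have $\xi_F=0$, by Proposition \ref{prop:vanishing}(ii). For the type $(2,2,1)$ we have $\beta(F)=0$, so that $\xi_F\in H^4(F)$.
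\end{itemize}
Hence Lemma \ref{lem:topdegree} applies and gives $\xi_{\Fmin}=0$. This contradicts $\xi_{\Fmin}=\alpha_{\Fmin}\neq0$.
\end{proof}

\subsection{Unimodality}
It remains to see that the four cases are exhaustive.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The extremal components have dimensions in $\{0,2,4,6,8\}$, and we may interchange them by reversing the action. If one of them has dimension zero or six, we make it the minimum and apply Proposition \ref{prop:zerosix}. If this is not the case and one of them has dimension four, we make it the minimum and apply Proposition \ref{prop:four}. Otherwise both dimensions lie in $\{2,8\}$. If one of them is eight, we make that component the maximum and apply Proposition \ref{prop:eight}. If both are two, we apply Proposition \ref{prop:surfaces}.

In every case (\ref{eq:goal}) holds, so $b_2(M)\leq b_4(M)$ by Proposition \ref{prop:count}. Finally, $b_0(M)=1\leq b_2(M)$ because $[\omega]\neq0$, and Poincar\'e duality gives the remaining relations.
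\end{proof}

\begin{remark}\label{rmk:twelve}
Let $N$ be any closed connected symplectic manifold of dimension ten, and let the circle rotate the second factor of $N\times S^2$. Then
\[ b_4(N\times S^2)=b_2(N)+b_4(N),\qquad b_6(N\times S^2)=2b_4(N). \]
Thus the analogue of Theorem \ref{thm:main} in dimension twelve would imply $b_2(N)\leq b_4(N)$ with no group acting on $N$.
\end{remark}

\subsection{Geometric interpretation}
The objects in the proof have a meaning on the reduced spaces $M_t=\mu^{-1}(t)/T$, which are symplectic orbifolds of dimension eight for regular $t$. Let $\kappa_t:H^*_T(M)\to H^*(M_t)$ be the Kirwan map and $\omega_t$ the reduced symplectic class. By the wall-crossing formula of \cite{Kal95}, up to a positive constant we have
\[ Q_t(\gamma,\gamma')=\int_{M_t}\kappa_t(\alpha)^2\,\kappa_t(\gamma)\,\kappa_t(\gamma'),\qquad g(t)=\int_{M_t}\kappa_t(\alpha)^2\,\omega_t^2. \]
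On a K\"ahler quotient, the Hodge index theorem controls the last integral. In our setting this role is played by the concavity of $g$. A non-zero admissible class vanishing on the minimum would first appear on $M_t$ as a combination of exceptional divisors of weighted blow-ups. It would make $g$ negative, and $g$ could not return to a non-negative value at the maximum.

The following examples illustrate the three terms of Proposition \ref{prop:count}.
\begin{itemize}
\item Let $M$ be obtained from $\CP^5$ by $k$ successive toric blow-ups of points, with a generic circle in the torus. Then $b_2(M)=b_4(M)=k+1$. The minimum is a point and $\Phi$ is an isomorphism.
\item Let $M=S\times\CP^3$, where $S$ is a closed connected symplectic four-manifold and the circle acts on $\CP^3$ with isolated fixed points. Then $U$ is spanned by the symplectic class of $S$. So the bound in Proposition \ref{prop:four} is attained, however large $b_2(S)$ is.
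\item Let $M=\Sigma\times\CP^4$, where $\Sigma$ is a closed connected symplectic surface and the circle acts on $\CP^4$ with isolated fixed points. Then $U$ is spanned by the area class of $\Sigma$, and $b_2(M)=b_4(M)=2$. Here $\coker\Phi$ is one-dimensional, as Proposition \ref{prop:surfaces} requires.
\end{itemize}

\end{document}
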